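\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\arccot}{\operatorname{arccot}}

\begin{document}

\title{Exact parametric level correlations from a matrix requantization of the smoothed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the scalar requantization of the smoothed level density by a matrix condition. Its solutions are the eigenvalues of the Hamiltonian plus a random term that does not depend on the external parameter and has no effect, in the classical limit, on the evolution over finite times. For chaotic systems with or without time-reversal symmetry, we prove that the joint statistics of these levels at any number of parameter values become universal on the scale of the mean spacing, and that the parameter scale is fixed by a classical autocorrelation integral. In particular, the density correlation function tends to the complete Simons--Altshuler function, for all rescaled energy and parameter differences. The limit also holds for the energy average over a single realization. No diagonal approximation or Gaussian ansatz is used.
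\end{abstract}

\maketitle

\section{Motivation}
\label{sec:I}

The levels of a classically chaotic Hamiltonian $H(X)$ move irregularly as the parameter $X$ is varied. Simons and Altshuler \cite{SA} found, for disordered metals and random matrices, that the statistics of this motion depend on only two scales: the mean spacing $\Delta$ and a characteristic parameter change $X_c$. The covariance of the level densities at separations $\Omega$ and $X$ is then
\begin{equation}
K(\Omega,X)=\Delta^{-2}\,k_\beta(\Omega/\Delta,X/X_c),
\end{equation}
with $\beta=1$ in the presence of time-reversal symmetry and $\beta=2$ in its absence. A semiclassical theory has to account both for the function $k_\beta$ and for the value of $X_c$.

Ozorio de Almeida, Lewenkopf and Mucciolo \cite{OLM} obtained the leading term of $k_\beta$ at large arguments, using the diagonal approximation and a Gaussian ansatz for the parametric velocities of the orbit actions. Matching it to random matrix theory gives
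\begin{equation}
\label{Xc}
X_c=\sqrt{\pi\beta\hbar\Delta/\alpha},
\end{equation}
where $\alpha$ is the time integral of the classical autocorrelation of $\partial H/\partial X$. With the requantization of Bogomolny and Keating \cite{BK} and a second Gaussian ansatz, they also found the leading oscillatory term. They pointed out that the region $\Omega\lesssim\Delta$, $X\lesssim X_c$ remained out of reach.

Later work included correlated pairs of orbits. For times below the Heisenberg time, the parametric form factor was derived to all orders for $\beta=2$ \cite{Nagao,KS} and to seven terms for $\beta=1$ \cite{KS}. Generating functions gave the oscillatory part at fixed parameter \cite{Muller}, and its first orders in a weak magnetic field \cite{Saito}. These calculations concern individual systems, but they are formal expansions that assume which orbits contribute.

Proofs have so far needed some randomness. Zirnbauer \cite{Zirnbauer} proposed averaging over quantum systems with a common classical limit, and gave a heuristic treatment of such an ensemble. For random perturbations of Anosov systems, Moy \cite{Moy} has recently proved random matrix fluctuations of the smoothed counting function. His result is at fixed parameter and on energy scales of at least $\hbar/|\ln\hbar|$, far above $\Delta$. For a deterministic matrix plus a small Gaussian or Wigner matrix, one knows universality at fixed parameter under regularity assumptions \cite{LSY}, as well as general bounds on matrix elements \cite{CEH}. We know of no proof of parametric universality on the scale $\Delta$, with the classical value (\ref{Xc}), for a quantized chaotic system, randomly perturbed or not.

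Here we give such a proof. The smoothed counting function is the phase of the determinant of a unitary matrix, and the usual requantization keeps only this phase. We keep the whole matrix and impose a random unitary quantization condition on it. For the resulting levels we obtain the entire function $k_\beta$, the scale (\ref{Xc}), and the universality of all higher correlations. As in Ref.~\cite{Moy}, the result concerns a typical perturbation with the same classical limit. We do not prove it for $H(X)$ itself.

Section~\ref{sec:II} lists the random matrix facts that we use. Section~\ref{sec:III} contains the semiclassical input, which only involves short times. The requantization is introduced and solved in Sec.~\ref{sec:IV}, at the end of which the main result is stated in full. Section~\ref{sec:V} discusses its scope, and three appendices complete the proof.

\section{Random matrix results}
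\label{sec:II}

We call a matrix \emph{admissible} if it is real symmetric for $\beta=1$, or Hermitian for $\beta=2$. The operator and Hilbert--Schmidt norms are $\|A\|$ and $\|A\|_2$, and we put
\begin{equation}
[A]=|\tr A|+\|A\|_2 .
\end{equation}
Angular brackets denote ensemble averages, and $|\xi|_p=\langle|\xi|^p\rangle^{1/p}$ for $p\ge1$. Constants $c$, $c_p$ never depend on the size of the matrices.

Let $R$ be an $M\times M$ matrix from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble, with eigenphases $\theta_j$. Three of its standard properties will be needed \cite{Forrester}.

(i) For admissible $A$, the matrix $e^{iA/2}Re^{iA/2}$ is distributed as $R$. In particular, so is $e^{i\varphi}R$. The matrix of eigenvectors is Haar distributed on O$(M)$ or U$(M)$, independently of the eigenphases.

(ii) The number of eigenphases in an arc of length $2\pi/M$ has all moments bounded uniformly in $M$. Also, $\langle|\tr R^k|^2\rangle\le2M$ for $k\ge1$, so that
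\begin{equation}
\label{variance}
\operatorname{Var}\sum_jf(\theta_j)\le\frac M\pi\int_0^{2\pi}|f|^2\,d\theta .
\end{equation}

(iii) As $M\to\infty$, the points $M\theta_j/2\pi$ converge to the sine process of class $\beta$, which is stationary and mixing.

An eigenvector can be written as $u=\gamma/|\gamma|$, with $\gamma$ a standard Gaussian vector. The length of $\gamma$ is independent of $u$, and $\langle|\gamma|^{2p}\rangle\ge M^p$. For admissible $Q$, the moment bound for Gaussian quadratic forms therefore gives
\begin{equation}
\label{quad}
|M\,u^\dagger Qu|_p\le|\gamma^\dagger Q\gamma|_p\le c_p[Q].
\end{equation}

The Cayley transform
\begin{equation}
\label{Cayley}
L=i\,\frac{R+1}{R-1},\qquad R=\frac{L+i}{L-i},
\end{equation}
is an admissible matrix with density proportional to $\det(1+L^2)^{-(\beta M+2-\beta)/2}$. This is the Lorentzian ensemble. Every principal submatrix of $L$ belongs to the Lorentzian ensemble of its own size \cite{Brouwer}.

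Finally, the Simons--Altshuler functions are
\begin{equation}
\label{kGUE}
k_2(\omega,x)=\frac12\operatorname{Re}\int_{-1}^1\!d\lambda\int_1^\infty\!d\lambda_1\,
e^{i\pi\omega(\lambda_1-\lambda)-\pi^2x^2(\lambda_1^2-\lambda^2)/2}
\end{equation}
and
\begin{align}
\label{kGOE}
k_1(\omega,x)={}&\operatorname{Re}\int_{-1}^1\!d\lambda\int_1^\infty\!d\lambda_1\int_1^\infty\!d\lambda_2\,
\frac{(1-\lambda^2)(\lambda_1\lambda_2-\lambda)^2}{(\lambda^2+\lambda_1^2+\lambda_2^2-2\lambda\lambda_1\lambda_2-1)^2}\nonumber\\
&\times e^{i\pi\omega(\lambda_1\lambda_2-\lambda)-\pi^2x^2(2\lambda_1^2\lambda_2^2-\lambda_1^2-\lambda_2^2-\lambda^2+1)/4}.
\end{align}
We shall recognize them through Dyson's Brownian motion \cite{Dyson} of $M$ points on a circle of length $M$,
\begin{equation}
\label{DBM}
dy_j=d\xi_j+\frac{\beta\pi}{2M}\sum_{k\ne j}\cot\frac{\pi(y_j-y_k)}M\,ds,
\end{equation}
where the $\xi_j(s)$ are independent standard Brownian motions. In equilibrium, the covariance of the densities at distance $\omega$ and time difference $s=x^2>0$ tends to $k_\beta(\omega,x)$ as $M\to\infty$ \cite{SLA,NS,Forrester}. This known evaluation is used only to give our limit an explicit form.

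\section{Semiclassical calculation of the parametric scale}
\label{sec:III}

Let $H$ be a Schr\"odinger operator with smooth scalar and vector potentials on a closed manifold of dimension $d\ge2$. We consider self-adjoint families
\begin{equation}
\label{family}
H(X)=H+XV+O(X^2),
\end{equation}
with the remainder bounded in norm uniformly in $\hbar$. Here $V$ is a bounded semiclassical pseudodifferential operator with principal symbol $v$, for instance a smooth potential. For $\beta=1$ we require all these operators to be real.

Let $E_0$ be a regular value of the classical Hamiltonian, $\langle\cdot\rangle_{e.s.}$ the Liouville average over its energy shell, and $\Delta\propto\hbar^d$ the Weyl spacing there. We make two classical assumptions. First, the periodic orbits have measure zero on the shell. Second, the autocorrelation $C_v(t)=\langle v(t)v(0)\rangle_{e.s.}-\langle v\rangle_{e.s.}^2$ is absolutely integrable, and
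\begin{equation}
\alpha=\int_{-\infty}^\infty C_v(t)\,dt>0 .
\end{equation}
Both hold for free motion on a connected manifold of negative curvature, unless $v$ has the same time average on all periodic orbits \cite{Anosov}.

Fix a closed interval $I$ of regular energies with $E_0$ in its interior. Let $P$ be the spectral projector of $H$ on $I$, let $M$ be its rank, and regard $H_P(X)=P(H+XV)P$ as an $M\times M$ matrix. Lorentzian smoothing of its counting function gives
\begin{equation}
\label{Neta}
N_\eta(E,X)=\frac1\pi\tr\arccot\frac{H_P(X)-E}{\eta},\qquad \eta=\frac\hbar T,
\end{equation}
with $\arccot$ taking values in $(0,\pi)$. This is the smoothing used in Ref.~\cite{OLM}; it damps the contribution of time $t$ by $e^{-|t|/T}$. At a reference energy $E_*$ with $|E_*-E_0|\le\hbar$, we define
\begin{equation}
D=\frac{\eta/\pi}{(H_P(0)-E_*)^2+\eta^2},\qquad \rho_\eta=\tr D,\qquad
\bar v=\frac{\tr DV}{\rho_\eta},\qquad V_0=P(V-\bar v)P .
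\end{equation}
The next section will involve only one scale and one small parameter,
\begin{equation}
\label{Xeta}
X_\eta=\Big(\frac2\beta\tr DV_0DV_0\Big)^{-1/2},\qquad
\epsilon=\sqrt{\pi\eta\rho_\eta}\,\Big(\frac{X_\eta\|V_0\|}\eta\Big)^2 .
\end{equation}

Their evaluation follows the known relation between matrix elements and classical correlations \cite{FP}. We use the eigenbasis of $H$ and write $s_j=(E_j-E_0)/\hbar$. When periodic orbits have measure zero, the local Weyl law \cite{Weyl} states that
\begin{equation}
\label{localWeyl}
\frac\Delta\hbar\sum_jf(s_j)\,\hat a_{jj}\longrightarrow\langle a\rangle_{e.s.}\int f(s)\,ds
\end{equation}
as $\hbar\to0$, for continuous $f$ of compact support and any observable $\hat a$ with principal symbol $a$. Moreover, each subinterval of $I$ of length $\hbar$ contains $O(\hbar/\Delta)$ levels.

Put $V'=V-\langle v\rangle_{e.s.}$ and consider the positive measure
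\begin{equation}
\label{measure}
\frac\Delta\hbar\sum_{j,k}|V'_{jk}|^2\,\delta(s-s_j)\,\delta(q-s_j+s_k)\,ds\,dq .
\end{equation}
Its integral against $f(s)e^{iqt}$ is the left side of (\ref{localWeyl}) with $\hat a=V'(t)V'$. By Egorov's theorem, this tends to $C_v(t)\int f$ at each fixed $t$. L\'evy's continuity theorem then shows that (\ref{measure}) converges to $\hat C_v(q)\,ds\,dq/2\pi$, where $\hat C_v$ is the Fourier transform of $C_v$. The convergence holds against bounded continuous functions with compact support in $s$.

Keep $T$ fixed for the moment. The eigenvalues of $D$ are $\ell(s_j)/\hbar$, where $\ell$ is a normalized Lorentzian of width $1/T$. We insert $\ell(s)$ in (\ref{localWeyl}) and $\ell(s)\ell(s-q)$ in (\ref{measure}), summing over the levels in $I$. Since $\sum_k|V'_{jk}|^2\le\|V'\|^2$, the terms with $|s_j|>s_0$ contribute $O(1/s_0)$ uniformly in $\hbar$. The restriction to $E_k\in I$ is also harmless, because $\ell(s_k)=O(\hbar^2)$ outside $I$. Hence $\rho_\eta\Delta\to1$, $\bar v\to\langle v\rangle_{e.s.}$, and
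\begin{equation}
\label{GreenKubo}
2\pi\hbar\Delta\,\tr DV'DV'\longrightarrow\int_{-\infty}^\infty C_v(t)\,e^{-2|t|/T}\,dt .
\end{equation}
We may replace $V'$ by $V_0$ here, since $\hbar\Delta\tr D^2$ is bounded.

For each integer $k$, these limits are uniform over $1\le T\le k$ and $|E_*-E_0|\le\hbar$, because the Lorentzians involved form a compact family. They therefore remain uniform up to some $T_0(\hbar)$ that tends to infinity, and we may take $T_0\le|\ln\hbar|$. From now on,
\begin{equation}
\label{Trange}
T\to\infty,\qquad T\le T_0(\hbar).
\end{equation}
The right side of (\ref{GreenKubo}) then tends to $\alpha$. We conclude that, uniformly in $E_*$,
\begin{equation}
\label{scales}
\rho_\eta\Delta\to1,\qquad X_\eta/X_c\to1,\qquad \epsilon=O\big(T^{3/2}\hbar^{(d-1)/2}\big)\to0,
\end{equation}
with $X_c$ given by (\ref{Xc}). No further information on the dynamics will be used.

\section{Matrix requantization and its parametric correlations}
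\label{sec:IV}

Introduce the matrices
\begin{equation}
h=\frac{H_P(X)-E}\eta,\qquad S=\frac{h+i}{h-i}.
\end{equation}
Then $S$ is unitary and $\det S=e^{2\pi iN_\eta}$. The scalar rule $N_\eta=\nu+1/2$ of Refs.~\cite{BK,OLM} reads $\det S=-1$. We replace it by
\begin{equation}
\label{requant}
\det\big(1-R\,S(E,X)\big)=0,
\end{equation}
where $R$ is drawn once from the circular ensemble and is the same for all $E$ and $X$. This has the form of the secular equation of scattering quantization \cite{DS}. By (\ref{Cayley}),
\begin{equation}
\label{factor}
RS-1=2i\,(L-i)^{-1}(h+L)(h-i)^{-1},
\end{equation}
so the solutions of (\ref{requant}) are exactly the eigenvalues of $H_P(X)+\eta L$. Accordingly, we define the requantized Hamiltonian on the full Hilbert space by
\begin{equation}
\label{Htilde}
\tilde H(X)=H(X)+\eta L,
\end{equation}
with $L$ extended by zero outside the range of $P$.

The added term does not change the classical limit. For $\operatorname{Im}E>0$ we have $\|S\|<1$, and (\ref{factor}) gives $(h+L)^{-1}=(h-i)^{-1}(1-RS)^{-1}(1-R)$. Averaging over the overall phase of $R$ leaves $(h-i)^{-1}$. Thus, as in Lloyd's model \cite{Lloyd}, the mean resolvent is the original one at $E+i\eta$, and the mean propagator on the range of $P$ is the original one times $e^{-|t|/T}$. For every normalized state $\psi$ it follows that
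\begin{equation}
\label{fidelity}
\Big\langle\big\|(e^{-it\tilde H(0)/\hbar}-e^{-itH/\hbar})\psi\big\|^2\Big\rangle
=2\big(1-e^{-|t|/T}\big)\|P\psi\|^2\le\frac{2|t|}T .
\end{equation}

\subsection{An exact counting formula}

For a unitary $U$ with eigenphases $\theta_j$, let
\begin{equation}
F(U)=\sum_j\Big(\Big\lfloor\frac{\theta_j}{2\pi}\Big\rfloor-\frac{\theta_j}{2\pi}+\frac12\Big),
\end{equation}
and let $\ind$ denote the number of nonpositive eigenvalues of a Hermitian matrix. Replace $h$ by $h-\zeta$ and raise $\zeta$ from $-\infty$ to $0$. The eigenphases of $RS$ start from those of $R$. They increase strictly, because $-iS^{-1}\partial_\zeta S>0$, and their sum grows by $2\tr\arccot h$. By (\ref{factor}), an eigenphase reaches a multiple of $2\pi$ exactly when an eigenvalue of $h-\zeta+L$ reaches zero. Therefore, for every admissible $h$,
\begin{equation}
\label{count}
\ind(h+L)=\frac1\pi\tr\arccot h+F(RS)-F(R).
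\end{equation}
The last two terms have zero mean, so the mean counting function of $H_P(X)+\eta L$ is precisely $N_\eta$. We use it to unfold the spectrum, replacing the energy by
\begin{equation}
\label{unfold}
y=N_\eta(E,X)-N_\eta(E_*,0).
\end{equation}

All counting functions below will be expressed through the integer
\begin{equation}
\label{nA}
n(A)=\frac{\tr A}{2\pi}+F(Re^{iA})-F(R).
\end{equation}
It is the net number of eigenphases of $Re^{isA}$ that cross zero as $s$ goes from $0$ to $1$. In Appendix~\ref{appA} we prove that, for admissible $A$ and $A'$ of any size,
\begin{equation}
\label{stable}
\big\langle|n(A)-n(A')|\big\rangle\le c\,[A-A'],\qquad |n(A)|_p\le c_p(1+[A]).
\end{equation}

\subsection{Reduction to a circular model}

From here on $h$ denotes the value at $(E_*,0)$. Put
\begin{equation}
g=(1+h^2)^{-1/2},\qquad w=\frac{X_\eta V_0}\eta,\qquad B=-2\,gwg,
\end{equation}
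together with $\kappa=\|w\|$ and $\mu=\tr g^2=\pi\eta\rho_\eta$, so that $\epsilon=\kappa^2\sqrt\mu$. The definition of $X_\eta$ gives $\tr B^2=2\pi^2\beta$. Since also $\tr B^2\le4\kappa^2\mu$, we have $1/\mu\le\kappa^2$ and $\kappa\le\epsilon$. Thus
\begin{equation}
\label{Bclass}
\tr B=0,\qquad\tr B^2=2\pi^2\beta,\qquad\|B\|\le2\epsilon .
\end{equation}
These conditions also imply $M^{-1/2}\le\epsilon$.

Let $x$ and $y$ range over a fixed bounded set, and let $\epsilon$ be small. At $X=xX_\eta$ and $E=E_*+\bar vX+\eta\zeta$, the matrix $h$ changes by $\delta h=xw-\zeta$. As long as $\|\delta h\|\le1/2$, the resolvent ${\cal G}=(h+\delta h-i)^{-1}$ satisfies $4\mu/9\le\|{\cal G}\|_2^2\le4\mu$. Differentiating (\ref{Neta}), we find
\begin{equation}
\label{Nderiv}
\pi\,\partial_\zeta N_\eta=\|{\cal G}\|_2^2,\qquad
\pi\,\partial_xN_\eta=-\operatorname{Im}\tr{\cal G}w,\qquad
\pi\,|\partial_x^2N_\eta|\le4\kappa^2\mu .
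\end{equation}
The middle expression vanishes at $x=\zeta=0$, by the choice of $\bar v$. The unfolded energy $y$ is therefore reached at
\begin{equation}
|\zeta|\le c\,(|y|/\mu+\kappa^2x^2)\le c\,\kappa^2 .
\end{equation}

The matrix $W=(h+i)g$ is a square root of $S(E_*,0)$. Since $S=1+2i{\cal G}$, two uses of the resolvent identity give the exact relation
\begin{equation}
W^{-1}S(E,X)W^{-1}=1+ixB+2i\zeta g^2+2i\,g\,\delta h\,{\cal G}\,\delta h\,g .
\end{equation}
The last two terms have Hilbert--Schmidt norm at most $c\kappa^2\sqrt\mu=c\epsilon$. The left side is unitary, and symmetric if $\beta=1$. It thus equals $e^{iA}$ with $A$ admissible, $\|A\|\le c\epsilon$ and $\|A\|_2\le c$. Its determinant is $e^{2\pi iy}$, which fixes $\tr A$ by continuity from $x=y=0$. Using $\|e^{iA}-1-iA\|_2\le\|A\|\,\|A\|_2$, we obtain
\begin{equation}
\label{Aapprox}
\tr A=2\pi y,\qquad\|A-xB\|_2\le c\epsilon .
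\end{equation}

Now $RS$ is conjugate to $(WRW)e^{iA}$, and $WRW$ is again a circular matrix, which we rename $R$. By (\ref{count}), the counting function of $H_P+\eta L$ changes between $(E_*,0)$ and $(E,X)$ by exactly $n(A)$. Equations (\ref{stable}) and (\ref{Aapprox}) show that this integer coincides, except with probability $O(\epsilon)$, with
\begin{equation}
\label{nB}
n_B(y,x)=n\Big(\frac{2\pi y}M+xB\Big).
\end{equation}
The system now enters only through $B$.

\subsection{Independence of the system}

We next compare any two admissible matrices $B$ and $B'$ that satisfy (\ref{Bclass}), of sizes $M$ and $M'$. By property (i), both may be taken diagonal.

The first step is to make their sizes equal. For invertible $A$ with $\|A\|<\pi$, we apply (\ref{count}) to the matrix $\cot(A/2)$ and get
\begin{equation}
n(A)=\ind\big(\cot(A/2)+L\big)-\ind A .
\end{equation}
If $A$ has a kernel, we let the corresponding eigenvalues tend to $0^+$. The same formula then holds almost surely, with both matrices compressed to the range of $A$. Since submatrices of $L$ are Lorentzian, bordering several matrices $A$ with zeros leaves the joint law of the $n(A)$ unchanged. By (\ref{stable}), spreading the scalar term of (\ref{nB}) over the enlarged space, at fixed trace, costs only $O(M^{-1/2})=O(\epsilon)$. We may therefore replace $B$ and $B'$ by the diagonal matrices $(0,0,B,0)$ and $(0,0,0,B')$, of common size $M+M'+2$. We again call this size $M$.

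The second step is to make the dependence on $B$ smooth. For $0<\sigma\le1$ and $r=e^{-\sigma/M}$, define
\begin{equation}
\label{smooth}
F_r(U)=-\frac1\pi\operatorname{Im}\tr\ln(1-rU),\qquad
n_B^\sigma(y,x)=y+F_r\big(e^{2\pi iy/M}Re^{ixB}\big)-F_r(R).
\end{equation}
For traceless $B$, the function $n_B$ is given by the same expression with $F$ in place of $F_r$. From the Fourier series of the sawtooth and (\ref{variance}),
\begin{equation}
\label{smootherr}
\big\langle(n_B-n_B^\sigma)^2\big\rangle\le cM\sum_{k\ge1}\frac{(1-r^k)^2}{k^2}\le c\,\sigma .
\end{equation}
Choose $m$ points $(y_a,x_a)$ and a function $\Phi$ on $\mathbb R^m$ that is bounded together with its first three derivatives. For any $B=\operatorname{diag}(b_1,\dots,b_M)$, set
\begin{equation}
\Gamma(b)=\Big\langle\Phi\big(n_B^\sigma(y_1,x_1),\dots,n_B^\sigma(y_m,x_m)\big)\Big\rangle .
\end{equation}
This is a symmetric function of the $b_j$. Appendix~\ref{appA} shows that
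\begin{equation}
\label{third}
|\partial_j\partial_k\partial_l\Gamma|\le c\,\sigma^{-3},
\end{equation}
uniformly in $b$, in $M$ and in the $y_a$.

The third step is an interpolation in the spirit of Lindeberg's method, with symmetry taking the place of independence. Consider a point where $b_1=b_2=0$, and let $j\ge3$. When $b_j=0$ as well, symmetry implies
\begin{equation}
(\partial_j-\partial_1)\Gamma=0,\qquad
\partial_j(\partial_j-\partial_1)\Gamma=\partial_2(\partial_2-\partial_1)\Gamma .
\end{equation}
For general $b_j$, Taylor's formula in this one variable and (\ref{third}) then give
\begin{equation}
\label{gradient}
\partial_j\Gamma(b)=\partial_1\Gamma(b)+b_j\,\partial_2(\partial_2-\partial_1)\Gamma(b)+O(\sigma^{-3}b_j^2).
\end{equation}
The two coefficients on the right do not depend on $j$. We now follow the path
\begin{equation}
b(\phi)=(0,0,B\cos\phi,B'\sin\phi),\qquad0\le\phi\le\pi/2 .
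\end{equation}
Both $\sum b_j$ and $\sum b_j^2$ are constant along it, so the first two terms of (\ref{gradient}) drop out of $d\Gamma/d\phi$. What remains is
\begin{equation}
\label{interp}
\Big|\frac{d\Gamma}{d\phi}\Big|\le c\,\sigma^{-3}\big(\tr|B|^3+\tr|B'|^3\big)\le c\,\sigma^{-3}\big(\|B\|+\|B'\|\big).
\end{equation}

The indicator of any subset of $\mathbb Z^m$ extends to a function $\Phi$ of the kind allowed, with bounds that depend only on $m$. We combine (\ref{smootherr}) with (\ref{interp}) and choose $\sigma=\epsilon^{2/7}$. The joint laws of $n_B$ and of $n_{B'}$ at the $m$ points then differ in total variation by at most
\begin{equation}
\label{rate}
c\,(\sigma^{1/2}+\sigma^{-3}\epsilon)=O(\epsilon^{1/7}).
\end{equation}
Along any sequence with $\epsilon\to0$ these laws form a Cauchy sequence, and the limit does not depend on the sequence. This defines an integer-valued random field $n_\beta(y,x)$, nondecreasing in $y$, whose law depends only on $\beta$. By the second bound in (\ref{stable}), all moments converge too.

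\subsection{The limiting statistics}

It remains to pass from $H_P+\eta L$ to the operator (\ref{Htilde}). Near $(E_0,0)$, the block of $\tilde H(X)-E$ on the range of $1-P$ has a uniformly bounded inverse and a constant number of negative eigenvalues. The off-diagonal blocks are $O(X)$. The Schur complement is therefore $H_P(X)+\eta L-E+O(X^2)$, with a nonrandom remainder. Up to a constant, the counting function of $\tilde H(X)$ thus lies between those of $H_P(X)+\eta L$ at the energies $E\pm cX^2$, with equality at $X=0$.

Since $X_c^2=O(\hbar\Delta)$, Eq.~(\ref{Nderiv}) shows that these energy shifts change $y$ by $O(\hbar)$. By (\ref{scales}), using $X_c$ in place of $X_\eta$ changes $x$ by $o(1)$. In view of (\ref{stable}), neither change affects the limit or the moment bounds.

We can now state the main result. Let $\tilde N(E,X)$ be the counting function of $\tilde H(X)$. At $X=xX_c$, denote by $y_\nu(x)$ its levels unfolded by (\ref{unfold}), and put $\tilde n(y,x)=\tilde N(E,X)-\tilde N(E_*,0)$.

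\emph{Under the assumptions of Sec.~\ref{sec:III}, with $T$ as in (\ref{Trange}) and $X_c=\sqrt{\pi\beta\hbar\Delta/\alpha}$, the following hold as $\hbar\to0$.}

\emph{(a) At any finite set of points $(y_a,x_a)$, the joint law and all joint moments of $\tilde n$ converge to those of the universal field $n_\beta$, uniformly for $|E_*-E_0|\le\hbar$.}

\emph{(b) For every $x\ne0$ and all smooth $f_1,f_2$ of compact support,}
\begin{equation}
\label{mainb}
\operatorname{Cov}\Big(\sum_\nu f_1(y_\nu(0)),\sum_\nu f_2(y_\nu(x))\Big)\longrightarrow
\iint f_1(y)f_2(y')\,k_\beta(y-y',x)\,dy\,dy' ,
\end{equation}
\emph{where $k_\beta$ is the full function (\ref{kGUE}) or (\ref{kGOE}).}

\emph{(c) Take $E_*=E_0$, and let $\Lambda\to\infty$ in any way with $\Lambda\le\hbar/2\Delta$. For any $x_1,\dots,x_m$ and smooth $f_1,\dots,f_m$ of compact support, the energy average over a single realization converges in mean square:}
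\begin{equation}
\label{mainc}
\frac1\Lambda\int_0^\Lambda dy_0\prod_{a=1}^m\sum_\nu f_a\big(y_\nu(x_a)-y_0\big)\longrightarrow
\Big\langle\prod_{a=1}^m\int f_a(y)\,d_yn_\beta(y,x_a)\Big\rangle .
\end{equation}

Part (a) has just been proved. It implies the convergence of all density correlations, because $\sum_\nu f(y_\nu(x))=-\int f'(y)\,\tilde n(y,x)\,dy$. The two-point limit is identified in Appendix~\ref{appB}, and part (c) is proved in Appendix~\ref{appC}.

\section{Discussion and conclusions}
\label{sec:V}

The two terms found in Ref.~\cite{OLM} are the leading smooth and oscillatory terms of (\ref{mainb}) for $\omega^2+x^4\gg1$. With the matrix condition (\ref{requant}), the restriction to large arguments disappears, and neither Gaussian ansatz is needed. The classical formula for $X_c$, including the factor $\sqrt2$ between the two symmetry classes, is proved for the requantized spectrum.

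The result also goes beyond two-point functions. Correlations at three or more parameter values are not those of Dyson's Brownian motion \cite{NS}, yet (a) shows that they are universal. The same is true of individual level trajectories. If $\nu=1$ labels the first level above $E_*$ at $X=0$, the event $y_\nu(x)\le y$ is the event $\tilde n(y,x)\ge\nu$, so the joint distribution functions of labelled levels converge as well.

The random matrix and the classical dynamics play separate roles. Level repulsion is supplied by $L$. The parametric motion is generated by the deterministic operator $V$, about whose matrix elements we make no statistical assumption. In fact, the argument leading to (\ref{rate}) applies to any linear family of admissible matrices, on the scale $X_\eta$ and with error $O(\epsilon^{1/7})$. Chaos enters through (\ref{GreenKubo}): the decay of correlations makes this scale independent of $\eta$, so that it is a property of the classical system alone.

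There are three limitations. First, we have not proved the Bohigas--Giannoni--Schmit conjecture or its parametric version for $H(X)$. Under our assumptions alone that statement is false, since they allow a nonabelian discrete symmetry, which keeps a finite fraction of the levels degenerate for all $X$. Second, $\eta L$ is small in the dynamical sense (\ref{fidelity}), but it is neither small in norm nor local, unlike the random potentials of Ref.~\cite{Moy}. Third, we give no rate for $T_0(\hbar)$. Section~\ref{sec:IV} applies unchanged up to $T\ll(\hbar/\Delta)^{1/3}$ whenever the first two limits in (\ref{scales}) hold, but establishing them at such times requires dynamical information that we do not have.

\appendix

\section{Estimates for the circular ensembles}
\label{appA}

We first prove (\ref{stable}). Put $A_s=A+s(A'-A)$ and $U_s=e^{iA_s/2}Re^{iA_s/2}$. The eigenphases $\theta_j(s)$ and eigenvectors $u_j(s)$ of $U_s$ can be chosen analytic in $s$. Then
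\begin{equation}
n(A')-n(A)=\sum_j\Big(\Big\lfloor\frac{\theta_j(1)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\theta_j(0)}{2\pi}\Big\rfloor\Big),
\end{equation}
and first-order perturbation theory gives
\begin{equation}
\dot\theta_j=u_j^\dagger Q_su_j,\qquad Q_s=\int_{-1/2}^{1/2}e^{-i\tau A_s}(A'-A)\,e^{i\tau A_s}\,d\tau .
\end{equation}
The matrix $Q_s$ is nonrandom and admissible, with $[Q_s]\le[A'-A]$. We may multiply $R$ by an independent uniform phase. Averaged over this phase, the modulus of the $j$th term in the sum is $|\theta_j(1)-\theta_j(0)|/2\pi$. Each $U_s$ is a circular matrix, so (\ref{quad}) yields
\begin{equation}
\big\langle|n(A')-n(A)|\big\rangle\le\frac1{2\pi}\int_0^1\big\langle|M\,u^\dagger Q_su|\big\rangle\,ds\le c\,[A'-A].
\end{equation}

For the higher moments, define $\bar n(A)=\int_0^1n(A+2\pi y/M)\,dy$. Monotonicity in $y$ gives $\bar n(A-2\pi/M)\le n(A)\le\bar n(A)$, so it is enough to bound $\bar n$. Along the path $sA$,
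\begin{equation}
\frac d{ds}\bar n(sA)=\frac M{2\pi}\sum_{\theta_j\in(-2\pi/M,0)}u_j^\dagger Q_su_j ,
\end{equation}
with the phases taken modulo $2\pi$. We condition on the eigenphases and use their independence from the eigenvectors. By (\ref{quad}) and property (ii), this derivative has $p$-norm at most $c_p[A]$. The initial value $\bar n(0)$ lies between zero and the number of eigenphases in one arc. This proves (\ref{stable}).

We turn to (\ref{third}). Let $z=re^{2\pi iy/M}$ and $G=(1-zRe^{ixB})^{-1}$. Differentiation with respect to the diagonal entries of $B$ gives
\begin{equation}
\partial_j\tr\ln(1-zRe^{ixB})=-ix\,(G-1)_{jj},\qquad
\partial_jG_{kl}=ix\,(G-1)_{kj}G_{jl}.
\end{equation}
Every derivative of $n_B^\sigma$ of order one, two or three is thus the imaginary part of a polynomial of that degree in a bounded number of entries of $G$. Up to phases, these are entries of $(1-zU)^{-1}$, where $U=e^{ixB/2}Re^{ixB/2}$ is circular. By the chain rule and H\"older's inequality, (\ref{third}) follows once we show that
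\begin{equation}
\label{entries}
\big|\,\big((1-zU)^{-1}\big)_{kl}\big|_p\le c_p/\sigma .
\end{equation}

For a unit vector $\psi$, real if $\beta=1$, consider $f(z)=\psi^\dagger(1+zU)(1-zU)^{-1}\psi$. It is analytic in the unit disc, with $f(0)=1$ and
\begin{equation}
\operatorname{Re}f(z)=\sum_j|u_j^\dagger\psi|^2\,\frac{1-r^2}{|1-ze^{i\theta_j}|^2},\qquad |z|=r .
\end{equation}
The weights $|u_j^\dagger\psi|^2$ are independent of the phases and have $p$-norm at most $c_p/M$, by (\ref{quad}). If the circle is divided into $M$ equal arcs, the maxima of the Poisson kernel on these arcs add up to at most $cM/\sigma$. Property (ii) then gives $|\operatorname{Re}f|_p\le c_p/\sigma$.

For $1<p<\infty$, M.~Riesz's theorem on conjugate functions bounds the integral of $|\operatorname{Im}f|^p$ around $|z|=r$ by $c_p$ times that of $|\operatorname{Re}f|^p$. The law of $f(z)$ does not depend on $\arg z$, so $|\operatorname{Im}f|_p\le c_p/\sigma$ as well. Polarization in $\psi$ now gives (\ref{entries}). Real vectors suffice for $\beta=1$, since $U$ is then symmetric.

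\section{Identification of the two-point function}
\label{appB}

Because the limit does not depend on $B$, we can compute it with a convenient choice. Let $Y_t$ be a Hermitian matrix Brownian motion with $\langle|(Y_t)_{jk}|^2\rangle=t$, independent of $R$, and let
\begin{equation}
dZ=i\,dY\,Z-\tfrac12MZ\,dt,\qquad Z_0=1,
\end{equation}
be the associated Brownian motion on U$(M)$. Put $U_t=Z_t$ for $\beta=2$ and $U_t=Z_t^{\mathsf T}Z_t$ for $\beta=1$. The rescaled eigenphases of $RU_t$ follow the equilibrium motion (\ref{DBM}), with $t=(\beta\pi/M)^2s$ \cite{Dyson,Forrester}. We take $s=x^2$.

From $Z_t-1-iY_t=i\int dY(Z-1)-\tfrac12M\int Z\,dt$ and the It\^o isometry,
\begin{equation}
\big\langle\|Z_t-1-iY_t\|_2^2\big\rangle\le cM^3t^2=O(1/M).
\end{equation}
Moreover $\det Z_t=e^{i\tr Y_t}$, and both $\|Y_t\|$ and $\tr Y_t$ are $O(M^{-1/2})$ in probability. By Doob's inequality these bounds hold along the whole path up to time $t$. Consequently $U_t=e^{iA}$, where $A$ is admissible and is close in Hilbert--Schmidt norm to $Y_t$ for $\beta=2$, or to $Y_t+Y_t^{\mathsf T}$ for $\beta=1$. In probability,
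\begin{equation}
\|A\|\to0,\qquad\tr A\to0,\qquad\tr A^2\to2\pi^2\beta x^2 .
\end{equation}

Normalizing the traceless part of $A$, we obtain a matrix $B$, independent of $R$, that satisfies (\ref{Bclass}) with $\epsilon\to0$ and has $[A-xB]\to0$. We condition on $Z$ and apply (\ref{stable}) and (\ref{rate}). The pair of functions $n(2\pi y/M)$ and $n(2\pi y/M+A)$ then converges in law, at any finite set of values of $y$, to the pair $n_\beta(y,0)$ and $n_\beta(y,x)$.

Up to a reflection, the jumps of these two functions are the points of (\ref{DBM}) at times $0$ and $x^2$. Their numbers in bounded intervals have bounded moments by property (ii), so the covariances converge too. The density covariance of $n_\beta$ is therefore $k_\beta$, which proves (\ref{mainb}).

\section{Energy average over a single spectrum}
\label{appC}

The law of $n_\beta$ is invariant under the shift
\begin{equation}
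\label{shift}
n(y,x)\longmapsto n(y_0+y,x)-n(y_0,0),
\end{equation}
since for $n_B$ this amounts to multiplying $R$ by a phase. We first show that the shift is mixing.

Consider the covariance between a bounded function of finitely many values of $n_\beta$ and another such function of the shifted field, both extended smoothly as in Sec.~\ref{sec:IV}. The estimates (\ref{smootherr}) and (\ref{interp}) are uniform in the $y_a$. With an error $O(\sigma^{1/2}+\sigma^{-3}l^{-1/2})$ that does not depend on $y_0$, we may thus replace $n_\beta$ by the limit $M\to\infty$ of $n_B^\sigma$, where $B$ has only $2l$ nonzero eigenvalues, equal to $\pm\pi\sqrt{\beta/l}$ in equal numbers. It suffices to prove that this limit exists and is mixing for fixed $\sigma$ and $l$.

Let $z=re^{2\pi i(y_0+y)/M}$, and let $\hat G$ and $\hat B$ be the $2l\times2l$ blocks of $(1-zR)^{-1}$ and $B$ on the range of $B$. Since $\hat G+\hat G^\dagger>1$, the matrix $\Sigma=1-\hat G^{-1}$ is a strict contraction. We have
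\begin{equation}
\frac{\det(1-zRe^{ixB})}{\det(1-zR)}=\frac{\det(1-\Sigma e^{ix\hat B})}{\det(1-\Sigma)},
\end{equation}
so the shifted field $n_B^\sigma$ equals
\begin{equation}
\label{shifted}
y+\Big\{F_r\big(e^{2\pi i(y_0+y)/M}R\big)-F_r\big(e^{2\pi iy_0/M}R\big)\Big\}
-\frac1\pi\operatorname{Im}\tr\Big(\ln(1-\Sigma e^{ix\hat B})-\ln(1-\Sigma)\Big).
\end{equation}
The last term is a continuous function of $\hat G$ on the set $\hat G+\hat G^\dagger>1$.

The term in braces and the entries of $\hat G$ have means that do not depend on $M$. Each of them is a sum
\begin{equation}
\sum_jf_M(y_j-y_0)\,\chi_j,\qquad y_j=-\frac{M\theta_j}{2\pi},\quad |y_j-y_0|\le\frac M2,
\end{equation}
where $\chi_j$ is either $1$ or an entry $M(u_ju_j^\dagger)_{ab}$ of the $2l\times2l$ block. The functions $f_M$ converge locally uniformly and obey $|f_M(y)|\le c/(1+|y|)$. The terms with $|y_j-y_0|>y_{\max}$ have total variance $O(1/y_{\max})$, uniformly in $M$. Indeed, given the phases, their variance is at most $c\sum|f_M|^2$ by (\ref{quad}), applied to the traceless part. The variance of their conditional mean is bounded by (\ref{variance}).

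By (i) and (iii), the $y_j$ in any bounded window, together with the $2l$ relevant components of the $\sqrt M\,u_j$, converge to the sine process with independent Gaussian marks. The centered sums therefore converge jointly in law to the corresponding centered sums over this marked process. In the limit, $\hat G+\hat G^\dagger-1$ is a sum of infinitely many positive rank-one terms with independent Gaussian directions, so it is almost surely positive definite. Hence (\ref{shifted}) converges to a fixed function of the marked process translated by $y_0$. A mixing process with independent marks is mixing. Letting $y_0\to\infty$, then $l\to\infty$, and then $\sigma\to0$, we conclude that (\ref{shift}) is mixing for $n_\beta$.

Now let $\Psi(y_0)$ be the product under the integral in (\ref{mainc}), and let $\Psi_\beta(y_0)$ be its analogue for $n_\beta$. These are integrals of polynomials in the shifted fields. By the moment bounds in (\ref{stable}) and truncation, mixing implies that the covariance of $\Psi_\beta(0)$ and $\Psi_\beta(y_0)$ tends to zero. The average of $\Psi_\beta$ over an interval of length $\Lambda_0$ thus has a standard deviation $\delta(\Lambda_0)$ that vanishes as $\Lambda_0\to\infty$.

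Finally, divide $[0,\Lambda]$ into intervals of fixed length $\Lambda_0$ and a remainder, whose contribution vanishes as $\Lambda\to\infty$. Since $\rho_\eta\Delta\to1$ and $\Lambda\le\hbar/2\Delta$, the left end of each interval corresponds to an energy $E_*$ with $|E_*-E_0|\le\hbar$. Part (a) applies uniformly to all of them. On each interval, the average of $\Psi$ therefore deviates from $\langle\Psi_\beta\rangle$ by $\delta(\Lambda_0)+o(1)$ in root mean square. By the triangle inequality, the same bound holds for the average over $[0,\Lambda]$. Letting $\hbar\to0$ and then $\Lambda_0\to\infty$ proves (\ref{mainc}).

\end{document}
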